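\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\DoF}{\mathsf{DoF}^{*}_{\mathrm{L,sum}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newtheorem{defi}{\textbf{Definition}}
\newtheorem{theo}{\textbf{Theorem}}
\newtheorem{lem}{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{remk}{Remark}

\begin{document}
\title{A Short Proof of the Limits of One-Shot\\ Cache-Aided Interference Management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a wireless network in which $K_T$ transmitters serve $K_R$ receivers from a library of $N$ files, with a cache of $M_T$ files at every transmitter and $M_R$ files at every receiver. Let $t=(K_TM_T+K_RM_R)/N$. A theorem of Naderializadeh, Maddah-Ali and Avestimehr places the one-shot linear sum degrees-of-freedom (sum-DoF) between $\min\{t,K_R\}$ and $\min\{2t,K_R\}$. We give a short, self-contained proof, which also improves $2t$ to $4t/3$. The statement needs one correction: $t$ has to be rounded down in the lower bound. We prove the original lower bound whenever it is an integer, and show by a counterexample that it can fail otherwise.

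For achievability, we label packets by permutations of the receivers and send one coset of a cyclic group in each block. For the converse, we run $N$ cyclically shifted demands and count the deliveries in two ways.
\end{abstract}

\section{Introduction}\label{sec:intro}

Content stored ahead of time helps a wireless network in two ways. Transmitters that share a packet can cancel it over the air at some receivers, and a receiver that holds a packet can subtract it. The gain from receiver caches was identified in \cite{MN14} and combined with zero-forcing in \cite{SMK16}, while transmitter caches were studied in \cite{MN15}. For caches on both sides, Naderializadeh, Maddah-Ali and Avestimehr \cite[Theorem~1]{NMA} stated that, for sufficiently large files, the one-shot linear sum-DoF satisfies
\begin{align}\label{eq:original}
\min\{t,K_R\}\le \DoF\le \min\{2t,K_R\},\qquad t\triangleq\frac{K_TM_T+K_RM_R}{N}.
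\end{align}

Both halves of \eqref{eq:original} have been revisited. The general schemes of \cite{NMA} and \cite{SCK} split the files by subsets of nodes, split them again for delivery, and then account for the resulting pieces. The designs in \cite{LE,STS,ZWJ} need fewer packets, but reach the full sum-DoF under divisibility or size conditions on the parameters. The converse in \cite{NMA} passes through a virtual interference channel, three optimization problems and a case distinction. The converses in \cite{PJC} and \cite{LBE} build on the same integer program; the latter states an exact value, to which we return in Section~\ref{sec:result}. Shorter counting bounds are known for schemes generated by placement delivery arrays \cite{YCTC,YWCC,NPR}. There, every antenna has the whole library, so all packets have the same zero-forcing capability.

In this paper, we derive both bounds from one elementary criterion for a block to be decodable. To achieve the lower bound, we label each packet by an ordering of all the receivers and store it at the first few of them. Rotating some entries of a label produces a block, so the blocks are cosets and partition the packets automatically. There is no second splitting, no binomial count, and no dependence of the schedule on which transmitters hold a packet.

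For the upper bound, we compare the size of each block with the number of copies of each packet in it, and finish with the inequality $r(\delta-r)\le\delta^2/4$. The argument takes three displayed lines and gives the constant $4/3$.

Several ingredients come from earlier work. The circular arrangement of the served receivers, the bound on a block by the number of copies of a packet, and the use of an average over demands with a Cauchy--Schwarz step are from \cite{NMA}. Our receiver placement is that of \cite{MN14} with longer labels, and cyclic placement at the transmitters is used in \cite{LE}. The decodability criterion is the defining condition of the arrays in \cite{YWCC,NPR}, and our double count is a relative of the bounds for such arrays. Everything we use is proved below.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:result} states the theorem. Sections~\ref{sec:ach} and~\ref{sec:converse} contain its entire proof, and Section~\ref{sec:conc} closes with open questions. The appendices only support the discussion of the statement.

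\section{Problem Formulation}\label{sec:model}

We recall the model of \cite{NMA}, first in outline and then formally. Throughout, $[n]=\{1,\dots,n\}$.

\subsection{Problem Overview}

The library has $N$ files of $F$ packets each. In the \emph{prefetching phase}, each of $K_T$ transmitters stores at most $M_TF$ whole packets and each of $K_R$ receivers stores at most $M_RF$. These capacities are integers, with $N/K_T\le M_T\le N$ and $0\le M_R\le N$. We write
\begin{align*}
t_T=\frac{K_TM_T}{N}\in[1,K_T],\qquad t_R=\frac{K_RM_R}{N},\qquad t=t_T+t_R .
\end{align*}
In the \emph{delivery phase}, receiver $j$ asks for an arbitrary file $d_j\in[N]$. The packets it lacks are sent over a sequence of blocks, and the aim is to serve many receivers per block.

\subsection{Detailed Problem Description}

A caching realization assigns to each packet $w$ the sets $\cT_w\subseteq[K_T]$ and $\cR_w\subseteq[K_R]$ of transmitters and receivers that store it. Given the demands, a \emph{delivery} is a pair $(j,w)$ such that $w$ belongs to file $d_j$ and $j\notin\cR_w$. A \emph{block} is a nonempty set of deliveries with distinct receivers and distinct packets.

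Consider a block with receiver set $\cS$. Each of its packets $w$ is encoded into a Gaussian codeword $\tilde w$ carrying one degree of freedom. Transmitter $i$ sends $\sum_{w:\,i\in\cT_w}v_{i,w}\tilde w$, and receiver $k$ observes
\begin{align*}
y_k=\sum_{w}\Big(\sum_{i\in\cT_w}h_{ki}v_{i,w}\Big)\tilde w+z_k ,
\end{align*}
where $h_{ki}\in\mathbb{C}$ are the channel gains and $z_k$ is Gaussian noise. After subtracting the packets in its cache, each receiver in $\cS$ must be left with its own codeword and noise. Thus the block is \emph{successful} if, for each of its deliveries $(j,w)$, there are coefficients $(v_{i,w})_{i\in\cT_w}$ with
\begin{align}\label{eq:zf}
\sum_{i\in\cT_w}h_{ki}v_{i,w}=\begin{cases}1,&k=j,\\ 0,&k\ne j,\end{cases}
\qquad\text{for all }k\in\cS\setminus\cR_w .
\end{align}
The power constraint is met by scaling all coefficients by a constant, which does not affect the degrees of freedom. A \emph{schedule} is a partition of all the deliveries into successful blocks.

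\begin{defi}\label{def:dof}
A number $\delta\in[0,K_R]$ is achievable if, under some caching realization, every demand vector has a schedule whose block sizes $L_1,\dots,L_H$ satisfy $\sum_{m}L_m\ge\delta H$. The one-shot linear sum-DoF, denoted $\DoF$, is the largest achievable number.
\end{defi}

Since $L_m\le K_R$, the restriction $\delta\le K_R$ matters only when nothing ever needs to be sent. We also make explicit two conventions on which the proof in \cite{NMA} relies. First, the channel is \emph{generic}: every square submatrix of $(h_{ki})$ is invertible. This holds almost surely for gains with a joint density. Second, a packet delivered to two receivers counts twice, as in \cite[Section~IV-C]{NMA}.

\section{Main Result and its Implications}\label{sec:result}

\begin{theo}\label{thm:main}
Let $q$ be the least positive integer for which $qt_T$ is an integer. Then
\begin{align}\label{eq:main}
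\min\{\lfloor t\rfloor,K_R\}\le\DoF\le\min\Big\{\frac43\,t,\;K_R\Big\},
\end{align}
where the upper bound holds for every $F$ and the lower bound holds for every multiple $F$ of $q\,K_R!$.
\end{theo}

The theorem relates to earlier statements as follows.

\begin{enumerate}
\item (\textit{The upper bound of} \cite{NMA}) The upper bound in \eqref{eq:original} follows for all parameters. This includes $N<K_R$, where the average over distinct demands used in \cite{NMA} is unavailable.

\item (\textit{The lower bound of} \cite{NMA}) The lower bounds in \eqref{eq:original} and \eqref{eq:main} coincide whenever $t$ is an integer or $t\ge K_R$, even if $t_T$ and $t_R$ are not integers. In the remaining case we do not prove the lower bound in \eqref{eq:original}, because it is false in general; see Example~\ref{ex:fractional}. That case is treated in \cite{NMA} by memory-sharing, but memory-sharing averages delivery times rather than sum-DoFs (compare the use of the reciprocal DoF in \cite{HND}).

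\item (\textit{A factor of 2 for all parameters}) The main conclusion of \cite{NMA} survives the correction: $\DoF$ is always at most twice the lower bound in \eqref{eq:main}. This is checked in Appendix~\ref{apx:fractional}.

\item (\textit{Connection to the exact value in} \cite{LBE}) For single-antenna transmitters with full feedback, \cite[Theorem~2]{LBE} states that $t_T+t_R$ is exactly optimal. In the present model this does not hold for all cache sizes: Appendix~\ref{apx:gap} gives a network with $t=6$ and $\DoF\ge25/4$. Hence $4/3$ cannot be replaced by $1$. The example does not concern the case in which every antenna has the whole library.
\end{enumerate}

\begin{remk}
In \cite{NMA}, too, sufficiently large $F$ is taken to mean suitably divisible $F$. For other values, our lower bound holds up to $O(1/F)$; see Remark~\ref{rem:F}.
\end{remk}

\begin{ex}\label{ex:fractional}
Let $K_T=K_R=2$, $N=4$, $M_T=3$ and $M_R=0$, so that \eqref{eq:original} promises a sum-DoF of $3/2$. The transmitters must store all $4F$ packets and have room for $6F$ copies, so at least $2F$ packets are stored only once. Such a packet can be neither zero-forced nor subtracted, and it occupies a block alone. The demands $(1,2)$ and $(3,4)$ together require each packet once, so they need at least $2F+F$ blocks for $4F$ deliveries. Therefore $\DoF\le4/3<3/2$ for every $F$.\hfill\qed
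\end{ex}

\section{Achievable Scheme}\label{sec:ach}

We show the scheme on a small network before describing it in general.

\subsection{The Scheme in an Example}

Take the network used for illustration in \cite{NMA}, with $K_T=K_R=N=3$, $M_T=2$ and $M_R=1$. Let $F=6$, and label the packets of each file $A,B,C$ by the orderings of $1,2,3$. Store each packet at the receiver named first in its label. Also store it at two transmitters, using the pairs $\{1,2\},\{3,1\},\{2,3\}$ in turn.

Suppose that receivers $1,2,3$ ask for $A,B,C$. Each label is needed by the receivers in its second and third positions. We fix one of these positions and send the three rotations of a label together:
\begin{align*}
\begin{array}{c|c|c}
 & \text{rotations of }123 & \text{rotations of }132\\ \hline
\text{recipient in position }2 & B_{123},\ C_{231},\ A_{312} & C_{132},\ B_{321},\ A_{213}\\
\text{recipient in position }3 & C_{123},\ A_{231},\ B_{312} & B_{132},\ A_{321},\ C_{213}
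\end{array}
\end{align*}
In each of these four blocks, every packet is wanted by one receiver, stored at another, and zero-forced at the third by its two transmitters. The sum-DoF is $3$.

\subsection{The General Scheme}

The following criterion is all that either bound needs to know about the channel.

\begin{lem}\label{lem:block}
A block with receiver set $\cS$ is successful if and only if $|\cS\setminus\cR_w|\le|\cT_w|$ for each of its packets $w$.
\end{lem}

\begin{proof}
System \eqref{eq:zf} has $|\cS\setminus\cR_w|$ equations and $|\cT_w|$ unknowns. If there are no more equations than unknowns, its rows are independent by genericity, so it has a solution. Otherwise, it contains $|\cT_w|$ homogeneous equations. By genericity these force all the unknowns to vanish, and the equation for $k=j$ fails.
\end{proof}

\subsubsection{Prefetching Phase}
Divide every file in the same way into \emph{batches} of $K_R!$ packets, and label the packets of a batch by the permutations $\sigma$ of $[K_R]$. Each batch has a \emph{type} $(a,b)$, common to all files, where $a\in[K_T]$ and $0\le b\le K_R-a$ are integers. The packet labeled $\sigma$ is stored at the receivers $\sigma(1),\dots,\sigma(b)$ and at $a$ transmitters. The transmitter copies of the whole library are dealt out, packet after packet, in the cyclic order $1,2,\dots,K_T,1,2,\dots$. The copies of one packet thus go to distinct transmitters, and the loads differ by at most one.

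\subsubsection{Delivery Phase}
The batches are served one after another.

\begin{lem}\label{lem:cosets}
For any demands, the deliveries from a batch of type $(a,b)$ can be partitioned into successful blocks of size $a+b$.
\end{lem}

\begin{proof}
Receiver $j$ lacks the packet labeled $\sigma$ of its file exactly when $j=\sigma(p)$ for a position $p>b$. The deliveries therefore correspond bijectively to the pairs $(p,\sigma)$ with $p>b$.

Fix $p$. Choose a set $\cI\subseteq[K_R]$ of $a+b$ positions containing $1,\dots,b$ and $p$, and let $c$ be a permutation that moves $\cI$ in a single cycle and fixes the other positions. Group the labels into the cosets $\{\sigma,\sigma c,\dots,\sigma c^{a+b-1}\}$. Within a coset, the packets have distinct labels, and the recipients $\sigma(c^k(p))$ run once through $\cS=\sigma(\cI)$. The packet $w$ labeled $\sigma c^k$ is stored at the $b$ receivers $\sigma(c^k(1)),\dots,\sigma(c^k(b))$, all of which lie in $\cS$. Hence $|\cS\setminus\cR_w|=a=|\cT_w|$, and Lemma~\ref{lem:block} applies.
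\end{proof}

\subsection{Analysis of the Sum-DoF}

Let $g=\min\{\lfloor t\rfloor,K_R\}$ and $\alpha=\min\{t_T,g\}$, so that $1\le\alpha\le\min\{K_T,g\}$ and $g-\alpha\le t_R$. The number of batches in a file is a multiple of $q$. We can therefore give them types $(a,g-a)$ with $a\in\{\lfloor\alpha\rfloor,\lceil\alpha\rceil\}$ so that the average of $a$ is $\alpha$. (If $t_T$ and $t_R$ are integers and $t\le K_R$, every batch simply has type $(t_T,t_R)$.)

Each transmitter stores at most $\lceil\alpha NF/K_T\rceil\le M_TF$ packets. By symmetry, each receiver stores $(g-\alpha)NF/K_R\le M_RF$ packets. By Lemma~\ref{lem:cosets}, every demand vector has a schedule in which all blocks have size $g$. This proves the lower bound in Theorem~\ref{thm:main}.\hfill\qed

\begin{remk}\label{rem:F}
For arbitrary $F$, set aside fewer than $q\,K_R!$ packets of each file and apply the scheme to the rest. Continue the deal with one transmitter copy of each packet set aside, which fits because $\alpha\ge1$, and deliver these packets one at a time. This adds a bounded number of blocks, so $\DoF\ge g-O(1/F)$.
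\end{remk}

\section{Converse}\label{sec:converse}

Fix a caching realization that achieves $\delta\le K_R$. For each packet $w$, let $r_w=|\cR_w|$, and let $s_w=|\cT_w|+r_w$ be its total number of copies. The cache sizes give $\sum_ws_w\le tNF$.

\subsection{Counting the Deliveries in Two Ways}

Take the $N$ demand vectors $d_j\equiv j+n\pmod N$, for $n\in[N]$, and concatenate their schedules from Definition~\ref{def:dof}. The resulting block sizes satisfy $\sum_m(L_m-\delta)\ge0$. Every receiver asks for every file exactly once, so packet $w$ is delivered exactly $K_R-r_w$ times. By Lemma~\ref{lem:block}, each block containing $w$ has size at most $s_w$. Consequently,
\begin{align}\label{eq:count}
0\le\sum_m\delta(L_m-\delta)\le\sum_mL_m(L_m-\delta)\le\sum_w(K_R-r_w)(s_w-\delta).
\end{align}
The middle step is $(L_m-\delta)^2\ge0$. The last step assigns $L_m-\delta$ to each of the $L_m$ deliveries in block $m$ and regroups the sum by packet.

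\subsection{Upper Bound on the Sum-DoF}

Since $0\le r_w\le s_w$ and $0\le\delta\le K_R$,
\begin{align*}
r_w(\delta-s_w)\le r_w(\delta-r_w)\le\frac{\delta^2}{4}\le\frac{K_R\,\delta}{4}.
\end{align*}
Substituting this into \eqref{eq:count} and dividing by $K_R$ gives
\begin{align*}
0\le\sum_w\Big(s_w-\delta+\frac{\delta}{4}\Big)\le NF\Big(t-\frac34\,\delta\Big).
\end{align*}
Thus $\delta\le4t/3$, and Theorem~\ref{thm:main} is proved.\hfill\qed

\section{Concluding Remarks and Future Directions}\label{sec:conc}

The proportionality between the one-shot linear sum-DoF and the total cache size follows from a rank criterion, a partition into cosets and a double count. For integer $t$, these determine the sum-DoF within a factor of $4/3$.

Two questions remain. The least constant that can replace $4/3$ in \eqref{eq:main} is at least $25/24$ by Appendix~\ref{apx:gap}, and we have not determined it. It would also be useful to know how much of the argument extends to partially connected networks, where Lemma~\ref{lem:block} must give way to a criterion that depends on the topology.

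\appendices

\section{Non-Integer Values of $t$}\label{apx:fractional}

We first check that $\DoF\le2g$ for all parameters, where $g=\min\{\lfloor t\rfloor,K_R\}$. This is clear if $g=K_R$. If $g=\lfloor t\rfloor\ge2$, then $4t/3<4(g+1)/3\le2g$. It remains to treat $t<2$ with $K_R\ge2$. Suppose that $\delta=2$ is achievable. No packet can have its only copy at a receiver, since another receiver could not obtain it. Hence $r_w(2-s_w)\le0$ for all $w$, and \eqref{eq:count} gives $0\le\sum_w(s_w-2)\le NF(t-2)<0$, a contradiction.

Next, Example~\ref{ex:fractional} is not isolated. Let $M_R=0$ and suppose that $\delta=t$ is achievable. The last sum in \eqref{eq:count} equals $K_R\sum_w(s_w-t)\le0$, so equality holds throughout. Equality in the middle step forces $L_m=t$ for every block, so $t$ is an integer. Without receiver caches, the lower bound in \eqref{eq:original} therefore fails for every non-integer $t<K_R$.

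\section{A Network Whose Sum-DoF Exceeds $t$}\label{apx:gap}

Let $K_T=K_R=N=7$, $M_T=4$ and $M_R=2$, so that $t_T=4$, $t_R=2$ and $t=6$. Let $F$ be a multiple of $2\cdot7!$. Give half of the batches type $(7,0)$ and the other half type $(1,4)$. The average type is $(4,2)$, so the cache constraints hold.

For any demands, the first half requires $7F/2$ deliveries, which Lemma~\ref{lem:cosets} arranges in $F/2$ blocks of size $7$. The second half requires $3F/2$ deliveries, which it arranges in $3F/10$ blocks of size $5$. Hence
\begin{align*}
\DoF\ge\frac{7F/2+3F/2}{F/2+3F/10}=\frac{25}{4}>6 .
\end{align*}
The gain is possible because the normalized delivery time $(K_R-b)/(a+b)$ of a type is not jointly convex in $(a,b)$.

\end{document}
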